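\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{{\sf B}}
\newcommand{\Res}{\operatorname{res}}

\begin{document}
\title{Deficient fourth Painlev\'e transcendents by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\begin{center}{\sc Abstract}\end{center}
\begin{quote}
We give a short proof of Steinmetz's classification of the fourth Painlev\'e
transcendents with positive Nevanlinna deficiency $\delta(0,w)$. It follows three
counting functions of poles through a chain of B\"acklund transformations, and needs
no a priori growth estimate, no re-scaling and no asymptotic expansion of the
transcendents. The method also yields the classification of the solutions of minimal
growth.
\end{quote}}

\section{Introduction}

Consider Kecker's Hamiltonian system \cite{Kecker}
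\begin{equation}\label{K}
p'=-q^2-zp-\alpha,\qquad q'=p^2+zq+\beta .
\end{equation}
Throughout, solutions are meromorphic in the plane. Elimination shows that
$w=p+q-z$ satisfies
\begin{equation}\label{W}
2ww''=w'^2-w^4-4zw^3-(2\alpha+2\beta+3z^2)w^2-(\alpha-\beta+1)^2 .
\end{equation}
Every solution $w\not\equiv0$ of \eqref{W} arises in this way, with
$p-q=(w'+\alpha-\beta+1)/w$. The substitution $y(z)=-\frac12b^3w(bz)$, $b^4=-\frac43$,
turns \eqref{W} into the fourth Painlev\'e equation
\begin{equation}\label{PIV}
2yy''=y'^2+3y^4+8zy^3+4(z^2-\hat\alpha)y^2+2\hat\beta ,
\end{equation}
where $\hat\alpha=\frac12b^2(\alpha+\beta)$ and $\hat\beta=-\frac29(\alpha-\beta+1)^2$.

Steinmetz \cite{Old} found all transcendental $w$ for which zero is a deficient
value; see also \cite[Section 10]{Unified}. He starts from the pointwise estimates
behind the bound $T(r,w)=O(r^4)$. By re-scaling, asymptotic expansions and the
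Phragm\'en--Lindel\"of principle he shows that the poles of a deficient solution lie
in finitely many strings. He then lowers the number of strings by B\"acklund
transformations until a Riccati equation appears. He had used a descent of this kind,
controlled by the First Main Theorem, for the second Painlev\'e equation
\cite[Section 8]{Sub}.

We keep the idea of descent, but apply it directly to the counting functions of an
arbitrary solution, so that there are no strings to construct. Two invariants make
this possible. The first, the gap between the largest and the smallest counting
function, forces the descent to stop. The second, a pairing of the counting functions
with the parameters, identifies $\alpha$ and $\beta$. Apart from the First Main
Theorem and the lemma on the logarithmic derivative (see \cite{Hayman}, also for the
notation), we quote only the classical count of zeros for Weber's linear equation.
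The classification is Theorem~\ref{MAIN}. Section~\ref{MIN} is a supplement and plays
no part in its proof.

\section{Notation and simple properties}

Let $\varrho=e^{2\pi i/3}$ and $\sigma=\varrho-\bar\varrho=i\sqrt3$, and read indices
modulo $3$. We set
$$f_j=\frac{\varrho^jp+\varrho^{-j}q-z}{\sigma},\qquad
a_j=-\frac{\varrho^j\alpha-\varrho^{-j}\beta+1}{\sigma},$$
so that $w=\sigma f_0$ and $p-q=f_1-f_2$. In these variables \eqref{K} is equivalent to
\begin{equation}\label{SYM}
f_j'=f_j(f_{j+1}-f_{j+2})+a_j,\qquad f_0+f_1+f_2=\sigma z,\qquad a_0+a_1+a_2=\sigma .
\end{equation}
Indeed, the equation for $j=0$ is $w'=(p-q)w-(\alpha-\beta+1)$. The other two follow
because $(\varrho p,\bar\varrho q)$ solves \eqref{K} with parameters
$(\varrho\alpha,\bar\varrho\beta)$, and this substitution shifts the indices. Up to
scaling, \eqref{SYM} is the symmetric form of \eqref{PIV} studied by Noumi and Yamada
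\cite{NY}. We call $f=(f_0,f_1,f_2)$ \emph{transcendental} if not all $f_j$ are
rational.

\subsection{Poles and zeros}
By \eqref{K}, $p$ and $q$ have the same set $\Lambda$ of poles. Their orders $m,n$ at
a pole satisfy $m+1=2n$ and $n+1=2m$, so $m=n=1$. Comparing leading coefficients
gives the residues $\varrho^{-j}$ and $-\varrho^{j}$ for some $j$. This splits
$\Lambda$ into sets $\Lambda_0,\Lambda_1,\Lambda_2$, and
\begin{equation}\label{RES}
\Res_\lambda f_j=0,\qquad \Res_\lambda f_{j+1}=1,\qquad \Res_\lambda f_{j+2}=-1
\qquad(\lambda\in\Lambda_j).
\end{equation}
Near $\lambda\in\Lambda_j$ we have $f_{j+1}-f_{j+2}=2/(z-\lambda)+O(1)$, so
\eqref{SYM} gives $f_j(\lambda)=0$ and $f_j'(\lambda)=-a_j$. Any other zero of $f_j$
lies outside $\Lambda$, and there $f_j'=a_j$. Hence:
\begin{itemize}
\item[(a)] If $a_j\ne0$, then $f_j'=\pm a_j$ at each zero of $f_j$, and the minus sign
occurs exactly on $\Lambda_j$.
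\item[(b)] If $a_j=0$ and $f_j\not\equiv0$, then $f_j'/f_j=f_{j+1}-f_{j+2}$. So $f_j$
has double zeros on $\Lambda_j$ and no other zeros.
\end{itemize}

\subsection{B\"acklund transformations}
If $a_j\neq0$, then $f_j\not\equiv0$, and we may define (see \cite{Kecker,NY})
$$\B_j:\quad\left\{\begin{array}{lll}
\tilde f_j=f_j,&\tilde f_{j+1}=f_{j+1}+a_j/f_j,&\tilde f_{j+2}=f_{j+2}-a_j/f_j,\\[2pt]
\tilde a_j=-a_j,&\tilde a_{j+1}=a_{j+1}+a_j,&\tilde a_{j+2}=a_{j+2}+a_j.
\end{array}\right.$$
The function $u=a_j/f_j$ satisfies $u'=-u(f_{j+1}-f_{j+2})-u^2$, from which one checks
that $\tilde f$ solves \eqref{SYM} with parameters $\tilde a_j$. The map $\B_j$ is an
involution and preserves transcendence. As it fixes $f_j$ and changes the sign of
$a_j$, \eqref{RES} and (a) show:
\begin{itemize}
\item[(c)] $\tilde\Lambda_{j+1}=\Lambda_{j+1}$ and $\tilde\Lambda_{j+2}=\Lambda_{j+2}$.
The zeros of $f_j$ are simple and form the disjoint union of $\Lambda_j$ and
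$\tilde\Lambda_j$.
\end{itemize}
This is the statement about divisors contained in the formula
$f_j=\tau_j\tilde\tau_j/(\tau_{j+1}\tau_{j+2})$ of \cite{NY}.

\section{Value distribution}

\subsection{Counting poles}
Let $f$ be transcendental. We write $N_j(r)$ for the integrated counting function of
$\Lambda_j$, and $T(r)=\sum_jT(r,f_j)$. By $S(r)$ we mean a term which is
$O(\log(rT(r)))$ outside some set of finite measure, and is $O(\log r)$ for all large
$r$ if $f$ has finite order. Thus $S(r)=o(T(r))$ outside the exceptional set. Since
$\B_j$ changes $T(r)$ by a bounded factor at most, it does not change the meaning of
$S(r)$.

\begin{prop}\label{COUNT}
We have $m(r,f_j)=S(r)$, and
\begin{itemize}
\item[(i)] $T(r,f_j)=N_{j+1}(r)+N_{j+2}(r)+S(r)$;
\item[(ii)] if $a_j\ne0$, then $m(r,1/f_j)=S(r)$, and $\B_j$ replaces $N_j$ by
$$\tilde N_j(r)=N_{j+1}(r)+N_{j+2}(r)-N_j(r)+S(r)$$
while leaving $N_{j+1}$ and $N_{j+2}$ unchanged;
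\item[(iii)] if $a_j=0$ and $f_j\not\equiv0$, then
$$0\le m(r,1/f_j)=N_{j+1}(r)+N_{j+2}(r)-2N_j(r)+S(r).$$
\end{itemize}
\end{prop}

\begin{proof}
Neither $p$ nor $q$ vanishes identically, for otherwise both would be constant. As in
\cite[Section 4]{Old}, we apply the lemma on the logarithmic derivative to
$$q^2=-p\,(z+p'/p)-\alpha\quad\text{and}\quad p^2=q\,(q'/q-z)-\beta .$$
This gives $2m(r,q)\le m(r,p)+S(r)$ and $2m(r,p)\le m(r,q)+S(r)$. Hence
$m(r,f_j)=S(r)$, and (i) follows from \eqref{RES}. For $f_j\not\equiv0$ the First Main
Theorem now reads
$$m(r,1/f_j)+N(r,1/f_j)=N_{j+1}(r)+N_{j+2}(r)+S(r).$$
If $a_j=0$, then $N(r,1/f_j)=2N_j(r)$ by (b). If $a_j\ne0$, then
$N(r,1/f_j)=N_j(r)+\tilde N_j(r)$ by (c), and $m(r,1/f_j)=S(r)$ because
$a_j/f_j=f_j'/f_j-f_{j+1}+f_{j+2}$.
\end{proof}

\subsection{Riccati solutions}\label{RIC}
We call $f$ a \emph{Riccati solution} if $f_l\equiv0$ for some $l$. Then $a_l=0$, and
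$\Lambda=\Lambda_l$ by \eqref{RES}. The function $u=f_{l+1}=\sigma z-f_{l+2}$ satisfies
$u'=u(\sigma z-u)+a_{l+1}$. Its poles are simple with residue $1$, so
$u=v'/v+\frac12\sigma z$, where $v$ is an entire solution of Weber's equation
$$v''=\big(a_{l+1}-\tfrac12\sigma-\tfrac34z^2\big)v .$$
It is classical that every solution $v\not\equiv0$ has order two, and that either $v$
has finitely many zeros or $N(r,1/v)\sim cr^2$ with $c>0$; see
\cite[Section 7.4]{Hille} or \cite{Gundersen}. In the first case $u$ is rational. So a
transcendental Riccati solution has finite order and $N_l(r)\sim cr^2$.

\subsection{The distribution of residues}
The next theorem says that the three kinds of poles can be unequally frequent only for
transforms of Riccati solutions.

\begin{theo}\label{DESCENT}
Let $f$ be transcendental, and suppose that for some $\varepsilon>0$
\begin{equation}\label{GAP}
\max_jN_j(r)-\min_jN_j(r)\ge\varepsilon T(r)
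\end{equation}
on a set of infinite measure. Then finitely many transformations $\B_j$ carry $f$ into
a Riccati solution, and $f$ has finite order. Moreover, there are $c>0$ and integers
$m_0,m_1,m_2\ge0$ such that
\begin{equation}\label{M}
N_j(r)=(cm_j+o(1))\,r^2,\qquad \max_jm_j-\min_jm_j=1,\qquad \sum_jm_ja_j=0 .
\end{equation}
\end{theo}

\begin{proof}
Only countably many solutions are obtained from $f$ by iterating the $\B_j$. Let
$E_1,E_2,\dots$ be their exceptional sets in Proposition~\ref{COUNT}. Choose $r_n>n$
outside $E_1\cup\dots\cup E_n$ such that \eqref{GAP} holds at $r_n$. Then each of the
error terms is $o(T(r_n))$ along this sequence; here $T$ always refers to the original
solution $f$. After passing to a subsequence, the limits
$$\nu_j=\lim_{n\to\infty}N_j(r_n)/T(r_n)\ge0$$
exist, and $d=\max\nu_j-\min\nu_j$ is positive. By (ii), the corresponding limits
exist for every transform of $f$, and $\B_j$ acts on them by
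\begin{equation}\label{NU}
\tilde\nu_j=\nu_{j+1}+\nu_{j+2}-\nu_j,\qquad
\tilde\nu_{j+1}=\nu_{j+1},\qquad\tilde\nu_{j+2}=\nu_{j+2}.
\end{equation}
This action has two invariants. The first is $d$, because \eqref{NU} permutes the
three distances $|\nu_i-\nu_k|$, $i\neq k$. The second is $\sum_i\nu_ia_i$, because
$$-(\nu_{j+1}+\nu_{j+2}-\nu_j)a_j+\nu_{j+1}(a_{j+1}+a_j)+\nu_{j+2}(a_{j+2}+a_j)
=\sum_i\nu_ia_i .$$

Choose $j$ with $\nu_j$ maximal, so that $\nu_{j+1}+\nu_{j+2}-2\nu_j\le-d$. If
$f_j\not\equiv0$, then (iii) rules out $a_j=0$. We may therefore apply $\B_j$, and this
lowers $\nu_0+\nu_1+\nu_2$ by at least $d$. We repeat this step. Since the sum remains
non-negative, after finitely many steps we reach a solution $f^*$ with
$f^*_l\equiv0$ for some $l$.

For $f^*$ we have $a_l^*=0$ and $\nu^*_{l+1}=\nu^*_{l+2}=0$, hence $\nu_l^*=d$. Put
$m_j=\nu_j/d$ for the original solution. Running \eqref{NU} backwards shows that the
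$m_j$ are integers, and the two invariants give the last two relations in \eqref{M}.
By Section~\ref{RIC}, $f^*$ has finite order, and so has every solution in the chain.
All error terms in (ii) are therefore $O(\log r)$, without exceptional set. Running
(ii) backwards gives $N_j(r)=m_jN_l^*(r)+O(\log r)$, and $N_l^*(r)\sim cr^2$.
\end{proof}

\section{Application to fourth Painlev\'e transcendents}

\subsection{Solutions with deficient value zero}
By \cite{Wert}, the only value that can be deficient for a transcendental solution of
\eqref{PIV} is zero. This requires $\hat\beta=0$, and the deficiency is at most
$\frac12$ unless the solution satisfies a Riccati equation. The complete answer is
\cite[Theorem 15]{Old}, which we now prove.

\begin{theo}[Steinmetz]\label{MAIN}
Let $(p,q)$ solve \eqref{K}, and suppose that $w=p+q-z$ is transcendental with
$\delta(0,w)>0$. Then $n(r,\Lambda)\asymp r^2$, and for some integer $k\ge0$ and one
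choice of sign,
$$\beta=\alpha+1,\qquad\alpha=\tfrac12\big(-1\pm(2k+1)\sqrt3\,i\big),\qquad
\delta(0,w)=\frac1{2k+1}.$$
If $k=0$, then $w'=\mp\frac{i}{\sqrt3}(3zw+w^2)$ and $w$ has no zeros.
\end{theo}

\begin{proof}
Since $f_0=w/\sigma$ vanishes on $\Lambda_0$, we have $N_0(r)\le T(r,f_0)+O(1)$. With
(i) this gives $T(r)\le4T(r,f_0)+S(r)$. So $\delta(0,w)>0$ implies that
$m(r,1/f_0)/T(r)$ is bounded away from zero outside a set of finite measure. By (ii)
we must have $a_0=0$, and then (iii) shows that \eqref{GAP} holds. Thus
Theorem~\ref{DESCENT} applies. From \eqref{M}, (i) and (iii) we get
$n(r,\Lambda)\asymp r^2$, $m_1+m_2>2m_0$, and
\begin{equation}\label{DEF}
\delta(0,w)=1-\frac{2m_0}{m_1+m_2}.
\end{equation}

The condition $a_0=0$ means $\beta=\alpha+1$, and then
$a_1=\frac\sigma2-(\alpha+\frac12)$ and $a_2=\frac\sigma2+(\alpha+\frac12)$. The
relation $\sum m_ja_j=0$ becomes
$$(m_1-m_2)\big(\alpha+\tfrac12\big)=(m_1+m_2)\tfrac\sigma2\ne0 .$$
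In particular $m_1\ne m_2$. All $m_j$ lie in $\{k,k+1\}$, where $k=\min m_j$. Hence
$m_1-m_2=\pm1$ and $m_1+m_2=2k+1$, and $2m_0<2k+1$ forces $m_0=k$. This gives the
stated values of $\alpha$ and $\delta(0,w)$.

Let $k=0$. For the upper sign we have $(m_0,m_1,m_2)=(0,1,0)$ and $a_1=0$, so (iii)
with $j=1$ forces $f_1\equiv0$. For the lower sign we get $f_2\equiv0$ in the same
way. Hence $f_0'=\mp f_0(\sigma z-f_0)$, which is the stated equation for $w$. In both
cases $\Lambda_0$ is empty by \eqref{RES}, so $w$ has no zeros by (b).
\end{proof}

\subsection{Existence}
Every $k$ and both signs occur. Passing to $\overline{p(\bar z)}$,
$\overline{q(\bar z)}$ interchanges the signs, so we consider the upper one. Let
$\mathcal D_k$ be the corresponding set of solutions in Theorem~\ref{MAIN}. The set
$\mathcal D_0$ consists of the solutions with $f_1\equiv0$ and
$$\frac1{f_0(z)}=e^{\sigma z^2/2}\Big(C-\int_0^ze^{-\sigma t^2/2}\,dt\Big),\qquad C\in\C .$$
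All of these are transcendental, because $g'=\sigma zg-1$ has no polynomial solution.
On $\mathcal D_k$ we apply first $\B_2$ and then $\B_0$. By (ii), the data change as
follows.
$$\begin{array}{l|c|c}
&(a_0,a_1,a_2)/\sigma&(m_0,m_1,m_2)\\ \hline
\text{in }\mathcal D_k&(0,\,-k,\,k+1)&(k,\,k+1,\,k)\\
\text{after }\B_2&(k+1,\,1,\,-k-1)&(k,\,k+1,\,k+1)\\
\text{after }\B_0&(-k-1,\,k+2,\,0)&(k+2,\,k+1,\,k+1)
\end{array}$$
By \eqref{DEF}, the re-ordered triple $(f_2,f_0,f_1)$ now lies in $\mathcal D_{k+1}$.
Each step can be reversed, so this is a bijection $\mathcal D_k\to\mathcal D_{k+1}$.
Thus each $\mathcal D_k$ is an explicit family with one parameter $C$.

\medskip{\sc Remark.} In \eqref{PIV} the parameters are $\hat\beta=0$ and $\hat\alpha$
an odd integer. Solutions built from the error function are well known for these
parameters; see \cite{BCH}.

\section{Solutions of minimal growth}\label{MIN}

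In \cite{Old}, Theorem~\ref{MAIN} is derived from the classification of the solutions
with $n(r,\Lambda)\asymp r^2$ (Theorem~14 there; for \eqref{PIV} see also
\cite{Classen,Unified}). We did not need that result, but it too follows from
Theorem~\ref{DESCENT}. The link is a direct proof, for such solutions, of the last
relation in \eqref{M}.

\begin{prop}\label{PAIR}
If $f$ is transcendental and $n(r,\Lambda)=O(r^2)$, then $\sum_ja_jN_j(r)=O(r^{9/5})$.
\end{prop}

\begin{proof}
By (i), $f$ has finite order. The product $F=f_0f_1f_2$ has at most simple poles, with
residue $a_j$ on $\Lambda_j$, and $m(r,F)=O(\log r)$. Let $A$ be the annulus
$R\le|z|\le2R$, with $R$ large. It suffices to find a polynomial $Q$ such that
\begin{equation}\label{L1}
\iint_A|F-Q|\,dx\,dy=O(R^{14/5}).
\end{equation}
For then the residue theorem gives
$$\sum_ja_j\big(N_j(2R)-N_j(R)\big)
=\frac1{2\pi i}\int_R^{2R}\!\!\int_{|z|=t}(F-Q)\,dz\,\frac{dt}t=O(R^{9/5}),$$
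and we sum over $R=r/2,r/4,\dots$.

\smallskip\emph{Partial fractions.} Let $G$ be one of $f_0,f_1,f_2,F$, and let
$c_\lambda=\Res_\lambda G$. Then
$$G(z)=P_G(z)+\frac{c_0}z+\sum_{\lambda\in\Lambda\setminus\{0\}}
c_\lambda\Big(\frac1{z-\lambda}+\frac1\lambda+\frac z{\lambda^2}\Big)$$
with $P_G$ entire. The series is a linear combination of the logarithmic derivatives
of three Weierstrass products of finite order. So $m(r,P_G)=O(\log r)$, and $P_G$ is a
polynomial. Put
$$\varphi(z)=\Big((\log R)^2+\sum_{\lambda\in\Lambda,\ |\lambda|\le4R}
|z-\lambda|^{-2}\Big)^{1/2}.$$
For $z\in A$ and $|\lambda|>4R$, the terms of the series are $O(R^2|\lambda|^{-3})$ and
their derivatives are $O(R|\lambda|^{-3})$. For $0<|\lambda|\le4R$ we use the
Cauchy--Schwarz inequality and $\sum|\lambda|^{-2}=O(\log R)$. This gives
\begin{equation}\label{PF}
G-P_G=O(R\varphi),\qquad G'-P_G'=O(\varphi^2)\qquad\text{on }A.
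\end{equation}
Since $\varphi^{19/10}\le(\log R)^{19/10}+\sum_{|\lambda|\le4R}|z-\lambda|^{-19/10}$,
we have $\iint_A\varphi^{19/10}=O(R^{21/10})$. With $X=\{z\in A:\varphi(z)\le R^{1/3}\}$
it follows that
\begin{equation}\label{BAD}
\iint_{A\setminus X}R\varphi\le R^{7/10}\iint_A\varphi^{19/10}=O(R^{14/5}).
\end{equation}
In particular, $X$ is not empty for large $R$.

\smallskip\emph{The solution on $X$.} If three numbers satisfy
$x_j(x_{j+1}-x_{j+2})=0$ for all $j$, then they are all equal or two of them vanish.
If also $\sum x_j=0$, they all vanish.

Suppose that the largest degree $s$ of the $P_{f_j}$ is at least $2$. Insert
\eqref{PF} into \eqref{SYM} at points of $X$ and let $R\to\infty$. The coefficients of
$z^s$ then satisfy the equations just mentioned and have sum zero, so they all vanish,
a contradiction. Hence $s\le1$ and $f_j'=O(R^{2/3})$ on $X$. For $x_j=f_j/(\sigma z)$
we obtain
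$$x_0+x_1+x_2=1,\qquad x_j(x_{j+1}-x_{j+2})=O(R^{-4/3})\qquad\text{on }X.$$
The point $x=(x_0,x_1,x_2)$ stays bounded, since otherwise $x/\|x\|$ would accumulate
at a non-zero solution of the same equations with sum zero. The expressions
$x_j(x_{j+1}-x_{j+2})$ are the derivatives of $x_0x_1x_2$ along the plane
$\sum x_j=1$. On this plane $x_0x_1x_2$ has the critical points $(1,0,0)$, $(0,1,0)$,
$(0,0,1)$ and $(\frac13,\frac13,\frac13)$, all non-degenerate. So $x$ is within
$O(R^{-4/3})$ of one of them, and $x_0x_1x_2$ is within $O(R^{-8/3})$ of a critical
value $\kappa\in\{0,\frac1{27}\}$. That is,
$$F=\kappa(\sigma z)^3+O(R^{1/3})\qquad\text{on }X,$$
where $\kappa$ might depend on $z$. But \eqref{PF} then gives
$P_F=\kappa(\sigma z)^3+O(R^{4/3})$ on $X$. Hence, for large $R$, $\kappa$ is the
constant $\lim_{z\to\infty}P_F(z)/(\sigma z)^3$, and $P_F-\kappa(\sigma z)^3$ has
degree at most one.

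Take $Q=\kappa(\sigma z)^3$. Then $F-Q=O(R^{1/3})$ on $X$ and $F-Q=O(R\varphi)$ on all
of $A$, so \eqref{L1} follows from \eqref{BAD}.
\end{proof}

\begin{theo}[Steinmetz]
Every transcendental solution of \eqref{K} with $n(r,\Lambda)\asymp r^2$ is carried,
by finitely many transformations $\B_j$ and a cyclic shift of the indices, into a
solution with $p+q-z\equiv0$ and $\alpha-\beta+1=0$.
\end{theo}

\begin{proof}
Let $N=N_0+N_1+N_2$. Then $N(r)\asymp r^2$, and $T(r)\asymp r^2$ by (i). Since
$\sum a_j=\sigma$, Proposition~\ref{PAIR} gives
$$\tfrac13\sigma N(r)=\sum_ja_j\big(\tfrac13N(r)-N_j(r)\big)+O(r^{9/5}).$$
So \eqref{GAP} holds for some $\varepsilon>0$ and all large $r$. By
Theorem~\ref{DESCENT} we reach a solution with $f_l\equiv0$ and $a_l=0$, and a shift
makes $l=0$.
\end{proof}

\end{document}
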